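# The optimal obstacle in a disk: a proof by one test function

Claude

*Autonomous unpublished manuscript*

**Abstract.** Henrot and Zucco proved that, among connected obstacles in a disk whose outer Minkowski content is at most a given number, the concentric disk uniquely maximizes the first Dirichlet eigenvalue. We give a short proof of the full theorem, including uniqueness. The test function is the minimum of two explicit functions. We use no existence or regularity theory, and neither Hersch's inequality nor a gradient flow. We then recover the Henrot–Zucco theorems on rings and perforated disks. The same test function also proves the Hersch–Weinberger inequality in every dimension.

## 1. Introduction

Let $B_s\subset\mathbb R^2$ be the open disk of radius $s$ centred at $0$. Write $|E|$ for the measure of a set $E$, $d_E$ for the distance to $E$, and $\lambda_1(D)$ for the first Dirichlet eigenvalue of a bounded open set $D$. A *continuum* is a nonempty compact connected set. Its lower outer Minkowski content is
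$$
M(K)=\liminf_{\varepsilon\downarrow0}\frac{|\{0<d_K\le\varepsilon\}|}{\varepsilon}.
$$
For $0<r<R$, put
$$
A=B_R\setminus\overline{B_r},\qquad \lambda=\lambda_1(A).
$$

Our subject is the main symmetry theorem of Henrot and Zucco [HZ, Theorem 4.2].

**Theorem 1.** *Let $K\subset\overline{B_R}$ be a continuum with $M(K)\le 2\pi r$. Then*
$$\lambda_1(B_R\setminus K)\le\lambda,$$
*with equality if and only if $K=\overline{B_r}$.*

The obstacle may be irregular, have holes, have zero area, or touch $\partial B_R$. It is shown in [HZ] that the lower limit defining $M(K)$ is a limit, but we do not need this.

### Previous proofs

The proof in [HZ] first establishes that a maximizer exists and is convex. This uses lower semicontinuity of $M$, its identification with a relaxed perimeter, and Šverák's continuity theorem. Four cases follow.

- Eccentric disks are excluded by an optimality condition and Holmgren's theorem. This case was known earlier [He, HKK].
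- Other convex bodies inside $B_R$ are treated by deforming the outer circle until Hersch's inequality for doubly connected membranes [He] applies.
- Bodies touching $\partial B_R$ need an approximation argument.
- Segments need another approximation argument.

Hersch's inequality is itself substantial. Its proof splits the domain along Weinberger's "effectless cut" [W], built from the gradient flow of the unknown eigenfunction. It then applies a mixed Dirichlet–Neumann eigenvalue inequality to each piece [PW, He]. Anoop, Bobkov and Ghosh [ABG] pointed out a regularity gap in this argument and repaired it. Amato, Gavitone and de Giovanni [AGG] extended the cut to axisymmetric domains in higher dimensions.

The most recent proof I know is by Anoop, Bobkov, Ghosh and Pochinka [ABGP]. It gives the inequality of Theorem 1 for smooth convex obstacles inside $B_R$ without deforming the outer circle. It avoids the cut, but uses approximation by Morse eigenfunctions of perturbed operators, their gradient flows, and the two mixed problems.

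### What is new

The contribution is the proof. We transplant the rising part of the eigenfunction of $A$ to a collar around the obstacle, leave the falling part along $\partial B_R$, and **take the minimum of the two functions**. The collars may overlap. This does no harm, because the energy density $|\nabla v|^2+\lambda(1-v^2)$ is nonnegative when $0\le v\le1$. Thus the domain never has to be cut, all convex obstacles are treated at once, and the equality case follows from the same computation. A count of lines then reduces arbitrary continua to convex ones without approximation.

Transplanting along parallel curves is the classical method of Makai, Pólya, Payne–Weinberger and Hersch; see [PW, He]. Gavitone and Piscitelli [GP] proposed a test function built from the distances to both boundary components, but it can be discontinuous, as noted in [ABG, ABGP]. The count of lines adapts the classical Cauchy–Crofton argument.

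Section 2 contains the entire proof of Theorem 1. Sections 3 and 4 give further applications. The general existence and regularity theory of [HZ] is neither used nor reproved.

### Textbook facts used

For a bounded nonempty set $E\subset\mathbb R^2$, let $p(E)$ be the perimeter of its closed convex hull, a segment being counted twice. For a compact convex set $C$ we use the following [S]:

- *Cauchy's formula:* $p(C)$ is the integral of the width of $C$ over directions $\theta\in[0,\pi)$.
- *Steiner's formula:* for $t>0$, the curve $\{d_C=t\}$ has length $p(C)+2\pi t$.
- *The isoperimetric inequality:* $4\pi|C|\le p(C)^2$, with equality only for disks and points.

We also use the calculus of Lipschitz functions, including the coarea formula [EG], and the monotonicity of $\lambda_1$ under inclusion. Finally, on a connected open set $\lambda_1$ is simple, and a nonnegative minimizer of the Rayleigh quotient is strictly positive.

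## 2. Proof of Theorem 1

### Convex obstacles

**Proposition 2.** *Let $C\subset\overline{B_R}$ be nonempty, compact and convex, with $p(C)\le2\pi r$. Then $\lambda_1(B_R\setminus C)\le\lambda$, with equality only if $C=\overline{B_r}$.*

*Proof.* Put $D=B_R\setminus C$. The isoperimetric inequality gives $|D|\ge|A|$.

By simplicity, the positive first eigenfunction of $A$ is radial. Write it as $\varphi(|x|)$, normalized by $\max\varphi=\varphi(\rho)=1$, where $r<\rho<R$. The maximum point is unique because $(s\varphi')'=-\lambda s\varphi<0$. Define Lipschitz functions $f$ on $\mathbb R^2$ and $g,u,w$ on $\overline{B_R}$ by
$$
f=\varphi\big(\min\{r+d_C,\rho\}\big),\qquad g=\varphi\big(\max\{|x|,\rho\}\big),
$$
$$
u=\min\{f,g\},\qquad w=\max\{f,g\}.
$$
The function $u$ is positive in $D$ and vanishes on $C\cup\partial B_R$. Hence $0\ne u\in H_0^1(D)$.

For a Lipschitz function $v$ with $0\le v\le1$, set
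$$
e(v)=|\nabla v|^2+\lambda(1-v^2)\ \ge 0 .
$$
At almost every point, the pairs $(u,\nabla u)$ and $(w,\nabla w)$ are $(f,\nabla f)$ and $(g,\nabla g)$ in some order. Therefore
$$
e(u)=e(f)+e(g)-e(w)\le e(f)+e(g).\tag{1}
$$
Put $E(s)=\varphi'(s)^2+\lambda(1-\varphi(s)^2)\ge0$. The coarea formula and Steiner's formula give
$$
\int_De(f)\le\int_{\mathbb R^2\setminus C}e(f)=\int_r^\rho E(s)\big(p(C)+2\pi(s-r)\big)\,ds\le\int_r^\rho E(s)\,2\pi s\,ds.\tag{2}
$$
In polar coordinates,
$$
\int_De(g)\le\int_{B_R}e(g)=\int_\rho^RE(s)\,2\pi s\,ds.\tag{3}
$$
The right-hand sides of (2) and (3) add up to $\int_Ae(\varphi)=\lambda|A|$. By (1), $\int_De(u)\le\lambda|A|$, that is,
$$
\int_D\big(|\nabla u|^2-\lambda u^2\big)\le\lambda\big(|A|-|D|\big)\le0.\tag{4}
$$
Thus $\lambda_1(D)\le\lambda$.

Suppose $\lambda_1(D)=\lambda$. Then equality holds throughout (1)–(4). From (4), $|C|=\pi r^2$, so $C$ is a disk of radius $r$. From (1), $w=1$ a.e. in $D$, and from (2), $f=1$ a.e. outside $B_R$. Since $g<1$ for $\rho<|x|<R$, it follows that $f=1$ a.e. in $\{|x|>\rho\}\setminus C$.

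But $f<1$ on $\{0<d_C<\rho-r\}$, an open annulus of outer radius $\rho$ concentric with $C$. This annulus must therefore lie in $\overline{B_\rho}$, so its centre is $0$. ∎

### Arbitrary continua

**Lemma 3.** *Let $K$ be a continuum, and let $U_1,U_2,\dots$ be the bounded components of $\mathbb R^2\setminus K$, if there are any. Then*
$$
p(K)+\sum_jp(U_j)\le M(K).
$$

*Proof.* Parametrize lines $\ell$ by their direction $\theta\in[0,\pi)$ and signed distance $y$ from $0$, and put $d\ell=dy\,d\theta$. Every projection of a connected set is an interval. So, by Cauchy's formula, the lines meeting a bounded connected set $F$ have measure $p(F)$. The left-hand side is thus $\int n(\ell)\,d\ell$, where $n(\ell)$ counts how many of the sets $K,U_1,U_2,\dots$ meet $\ell$.

Let $h_\varepsilon=\min\{d_K/\varepsilon,1\}$, and let $V_\varepsilon(\ell)$ be its total variation along $\ell$. We have $\int_0^\pi|\cos\theta|\,d\theta=2$, and $\nabla h_\varepsilon=0$ a.e. outside $\{0<d_K\le\varepsilon\}$. Fubini's theorem therefore gives
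$$
\frac12\int V_\varepsilon(\ell)\,d\ell=\int_{\mathbb R^2}|\nabla h_\varepsilon|\le\frac{|\{0<d_K\le\varepsilon\}|}{\varepsilon}.\tag{5}
$$

If $\ell$ meets $K$, each of the two unbounded components of $\ell\setminus K$ contributes at least $1$ to $V_\varepsilon(\ell)$. If $\ell$ meets $U_j$, then $\ell\cap U_j$ contains an open interval with both endpoints in $K$, which contributes at least $2$ once $\varepsilon$ is small. All these intervals are disjoint, so
$$\liminf_{\varepsilon\downarrow0}V_\varepsilon(\ell)\ge2n(\ell).$$
Apply Fatou's lemma to (5). ∎

*Proof of Theorem 1.* Let $C$ be the convex hull of $K$. By Lemma 3, $p(C)\le2\pi r$. By Proposition 2,
$$
\lambda_1(B_R\setminus K)\le\lambda_1(B_R\setminus C)\le\lambda .
$$
The disk $\overline{B_r}$ has content $2\pi r$ and gives equality.

Conversely, equality forces $C=\overline{B_r}$. Then $p(K)=2\pi r$, so by Lemma 3 the set $\mathbb R^2\setminus K$ has no bounded component. Every point of $B_R\setminus K$ can therefore be joined to $A$ within $B_R\setminus K$, so $B_R\setminus K$ is connected. The function $\varphi(|x|)$, extended by zero to $\overline{B_r}$, minimizes the Rayleigh quotient on this set and hence is positive throughout it. Thus $B_R\setminus K=A$, and $K=\overline{B_r}$. ∎

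**Remark.** Since $\int_Du^2\le|D|$, inequality (4) gives the stronger bound
$$
\lambda_1(B_R\setminus K)\le\lambda\,\frac{\pi R^2-\pi r^2}{\pi R^2-|\operatorname{conv}K|}.
$$

## 3. Rings and perforated disks

We now recover the other explicit results of Henrot and Zucco [HZ, Theorems 4.4 and 4.5]. Let $H_1,\dots,H_k$ be nonempty open convex sets with pairwise disjoint closures contained in $B_R$. Put
$$
\Omega=B_R\setminus\bigcup_i\overline{H_i},\qquad L(r)=2\pi r+\sum_ip(H_i).
$$
Consider the problem of maximizing $\lambda_1(\Omega\setminus K)$ among continua $K\subset\overline\Omega$ with $M(K)\le L$.

**Theorem 4.**

*(a) If $L=L(r)$ with $r<R$ sufficiently close to $R$, the unique maximizer is $K_r=\overline{B_r}\setminus\bigcup_iH_i$.*

*(b) If $\Omega=B_R\setminus\overline{B_{r_1}}$ is a ring, there is $\alpha>0$ such that no maximizer is radially symmetric when $0<L<4\pi r_1+\alpha$.*

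*Proof of (a).* Once $B_r$ contains every $\overline{H_i}$, the set $K_r$ is a continuum of content $L(r)$, and $\Omega\setminus K_r=A$. Let $K$ be any admissible continuum with $\lambda_1(\Omega\setminus K)\ge\lambda$. We must show that $K=K_r$.

Let $U_i$ be the component of $\mathbb R^2\setminus K$ containing $H_i$. Fix $a>0$ so that the sets $\{d_{H_i}\le2a\}$ are pairwise disjoint and contained in $B_R$.

*Step 1: if $r$ is close to $R$, then $U_i\subset\{d_{H_i}<2a\}$ for all such $K$ and all $i$.*

Otherwise there are $r_n\to R$, corresponding continua $K_n$, a fixed index $i$, and paths $\gamma_n$ that avoid $K_n$ and join $H_i$ to $\{d_{H_i}=2a\}$. Since $M(K_n)<L(R)$, by (5) we can choose $\varepsilon_n\to0$ so that $h_n=\min\{d_{K_n}/\varepsilon_n,1\}$ satisfies
$$
h_n=1\ \text{ on }\gamma_n,\qquad \int_{\mathbb R^2}|\nabla h_n|\le L(R).\tag{6}
$$

We have $\lambda_1(\Omega\setminus K_n)\ge\lambda_1(B_R\setminus\overline{B_{r_n}})\to\infty$. So no subsequence of $(K_n)$ avoids a fixed disk in $\Omega$. By compactness, there are $\delta_n\to0$ with $d_{K_n}<\delta_n$ on $\Omega$.

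For large $n$, the connected set $K_n$ has diameter greater than $2\delta_n$. It therefore meets every circle of radius $\delta_n$ centred in $\Omega$. Fix a unit vector $\xi$. Since $h_n=0$ on $K_n$, for a.e. $x\in\Omega$ we have
$$
h_n(x+\delta_n\xi)\le\int_{\{|y-x|=\delta_n\}}|\nabla h_n|\,d\mathcal H^1 .
$$
Integrating in $x$ gives $\int_{\Omega+\delta_n\xi}h_n\le2\pi\delta_nL(R)\to0$. Also $0\le h_n\le1$, and $h_n=1$ outside the $\varepsilon_n$-neighbourhood of $\Omega$. Hence $1-h_n\to\mathbf 1_\Omega$ in $L^1(\mathbb R^2)$.

The set $S=\{a\le d_{H_i}\le2a\}$ is a compact subset of $\Omega$. Lower semicontinuity of total variation [EG] on the open set $\mathbb R^2\setminus S$ gives
$$
\liminf_n\int_{\mathbb R^2\setminus S}|\nabla h_n|\ge\mathcal H^1(\partial\Omega)=L(R).
$$
By (6), $\int_S|\nabla h_n|\to0$.

However, for large $n$ each closed curve $\{d_{H_i}=t\}$ with $a\le t\le2a$ meets $K_n$, because $K_n$ is connected and comes close to both $\partial H_i$ and $\partial B_R$. The curve also meets $\gamma_n$, so $h_n$ takes both values $0$ and $1$ on it. The coarea formula gives $\int_S|\nabla h_n|\ge a$, a contradiction.

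*Step 2: conclusion.* By Step 1, the $U_i$ are distinct and bounded. The convex hull $C$ of $K$ therefore contains them, and $B_R\setminus C\subset\Omega\setminus K$. Lemma 3 gives
$$
p(C)+\sum_ip(H_i)\le p(C)+\sum_ip(U_i)\le M(K)\le2\pi r+\sum_ip(H_i).\tag{7}
$$
So $p(C)\le2\pi r$, while $\lambda_1(B_R\setminus C)\ge\lambda$. By Proposition 2, $C=\overline{B_r}$, and equality holds throughout (7).

By Lemma 3, the $U_i$ are then the only bounded components of $\mathbb R^2\setminus K$. Moreover $p(U_i)=p(H_i)$. By Cauchy's formula, nested compact convex sets of equal perimeter coincide. Hence $U_i\subset\overline{H_i}$, and so $U_i=H_i$.

Thus $K'=K\cup\bigcup_iH_i$ is a compact subset of $\overline{B_r}$ with connected complement. The set $B_R\setminus K'=\Omega\setminus K$ has first eigenvalue $\lambda$. The positivity argument ending the proof of Theorem 1 gives $K'=\overline{B_r}$, that is, $K=K_r$. ∎

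*Proof of (b).* This is essentially the comparison made in [HZ]. A radially symmetric continuum in $\overline\Omega$ has the form $K=\{s\le|x|\le t\}$ with $r_1\le s\le t$, and its content is $2\pi(s+t)$. None is admissible if $L<4\pi r_1$.

If $4\pi r_1\le L<4\pi r_1+\alpha$, an admissible one has $t<r_1+\alpha/(2\pi)$. Hence
$$
\lambda_1(\Omega\setminus K)\le\lambda_1\big(B_R\setminus\overline{B_{r_1+\alpha/(2\pi)}}\big),
$$
and the right-hand side tends to $\lambda_1(\Omega)$ as $\alpha\to0$. A fixed closed disk $Q\subset\Omega$ of perimeter at most $4\pi r_1$ is admissible. Positivity of the first eigenfunction gives $\lambda_1(\Omega\setminus Q)>\lambda_1(\Omega)$. So for small $\alpha$, the disk $Q$ does better than every radially symmetric competitor. ∎

## 4. The Hersch–Weinberger inequality

The same test function proves the inequality on which the earlier proof of Theorem 1 relied.

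In this section $A=\{r<|x|<R\}\subset\mathbb R^N$ with $N\ge2$, and $\sigma$ is the area of the unit sphere. Let $D\subset\mathbb R^N$ be a bounded Lipschitz domain with inner boundary component $\Gamma_0$ and outer boundary component $\Gamma_1$. For $\beta_0,\beta_1\in(0,\infty]$, let $\lambda_1^\beta(D)$ be the first Robin eigenvalue:
$$
\lambda_1^\beta(D)=\inf_{v\neq 0}\frac{\int_D|\nabla v|^2+b_D(v)}{\int_Dv^2},\qquad b_D(v)=\sum_{j=0,1}\beta_j\int_{\Gamma_j}v^2 .
$$
If $\beta_j=\infty$, we require $v=0$ on $\Gamma_j$ and omit that term.

**Theorem 5.** *Suppose that $|D|\ge|A|$ and that, for $t=0$ and for a.e. $t\in(0,R-r)$,*
$$
\begin{aligned}
\mathcal H^{N-1}\big(\overline D\cap\{d_{\Gamma_0}=t\}\big)&\le\sigma(r+t)^{N-1},\\
\mathcal H^{N-1}\big(\overline D\cap\{d_{\Gamma_1}=t\}\big)&\le\sigma(R-t)^{N-1}.
\end{aligned}\tag{8}
$$
*Then $\lambda_1^\beta(D)\le\lambda_1^\beta(A)$.*

*Proof.* Let $\lambda=\lambda_1^\beta(A)>0$. Let $\varphi$ be the corresponding positive radial eigenfunction, with $\max\varphi=\varphi(\rho)=1$. Put
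$$
u=\min\Big\{\varphi\big(\min\{r+d_{\Gamma_0},\rho\}\big),\ \varphi\big(\max\{R-d_{\Gamma_1},\rho\}\big)\Big\}.
$$
By (1), the coarea formula and (8), we have $\int_De(u)\le\int_Ae(\varphi)$.

Also $0\le u\le\varphi(r)$ on $\Gamma_0$ and $0\le u\le\varphi(R)$ on $\Gamma_1$. So $u$ satisfies any required Dirichlet condition, and (8) at $t=0$ gives $b_D(u)\le b_A(\varphi)$. Since $\int_Ae(\varphi)+b_A(\varphi)=\lambda|A|$, we obtain
$$
\int_D\big(|\nabla u|^2-\lambda u^2\big)+b_D(u)\le\lambda\big(|A|-|D|\big)\le0 .
$$
As $u>0$ in $D$, the claim follows. ∎

The bounds (8) are known geometric facts in two settings.

- In the plane, they hold when $\Gamma_0$ and $\Gamma_1$ have lengths $2\pi r$ and $2\pi R$. These are Sz.-Nagy's inequalities [N].
- In any dimension, they hold when $\Gamma_0$ bounds a convex body of mean width $2r$ and $\Gamma_1$ bounds a convex body of surface area $\sigma R^{N-1}$. This follows from Steiner's formula and the Alexandrov–Fenchel inequalities; see [AG, S].

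Theorem 5 therefore contains Hersch's inequality and [ABGP, Theorem 1.1].
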